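\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Crooks relation in a single spectrum beyond second order -- \\
universal line asymmetry for weak local quenches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a photon switches on a weak local perturbation, the absorption spectrum is a work distribution, and in second order of the cumulant expansion it obeys a Crooks relation by itself. We determine what replaces this relation in the exact spectrum of a degenerate impurity coupled to a Fermi sea. The third order only moves the center of symmetry from $\Delta F$ to $\Delta F-T\Delta S/2$, where $\Delta S$ is the change in entropy. The fourth order breaks the symmetry by a universal Langevin function, whose amplitude is fixed by the impurity specific heat and the line width. All higher orders are bounded by a convergent expansion, uniformly across the absorption peak. For the Kondo exciton, the relation centered at $\Delta F$ has an error linear in the exchange coupling, and no choice of center reduces the error below quadratic order.
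\end{abstract}

\maketitle

Fluctuation theorems constrain the work done on a system that starts in equilibrium at temperature $T=1/\beta$, however rapidly it is driven~\cite{Jarzynski,Campisi}. For a quantum system the work $W$ is the difference between the outcomes of two energy measurements~\cite{Talkner}. Its distributions for a protocol and for the reversed protocol are tied together by the Crooks relation~\cite{Crooks}
\begin{equation}
P_F(W)=e^{\beta(W-\Delta F)}P_B(-W),
\label{eq:crooks}
\end{equation}
with $\Delta F$ the change in equilibrium free energy. We use $\hbar=k_B=1$.

Heyl and Kehrein~\cite{HK} recognized that both distributions appear in optical experiments of the X-ray edge type; see also Ref.~\cite{Silva}. If a photon suddenly turns $H_0$ into $H=H_0+V$, the absorption and emission spectra are $A(\omega)\propto P_F(\omega)$ and $E(\omega)\propto P_B(-\omega)$. An example is the Kondo exciton in a quantum dot~\cite{Tureci,Latta}. The main result of Ref.~\cite{HK} is that one spectrum suffices if $V$ is weak,
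\begin{equation}
\ln\frac{A(\Delta F+\omega)}{A(\Delta F-\omega)}=\beta\omega ,
\label{eq:HK}
\end{equation}
provided the renormalized cumulant expansion is truncated at second order.

The same symmetry has since been obtained for slow driving~\cite{Scandi} and, in second order of the perturbation, for protocols of any speed~\cite{Guarnieri}. Work statistics of impurity models have also been studied by integrability at zero temperature~\cite{Vasseur}, for weak ramps at critical points~\cite{Ma}, and numerically~\cite{Nghiem}. To our knowledge the corrections to Eq.~(\ref{eq:HK}) have been neither computed nor bounded. They are larger than one might expect. The width of the line and the height of its wings are themselves of second order, so the cumulant of order $n$ enters the ratio in Eq.~(\ref{eq:HK}) at order $n-2$.

In this Letter we find that the corrections are universal. For a wide band and a dimensionless coupling $\lambda$,
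\begin{align}
\ln\frac{A(\omega_c+\omega)}{A(\omega_c-\omega)}
&=\beta\omega-\frac{\pi T\Delta C}{2\Gamma}\,\Theta(\omega)+O(\lambda^3),\nonumber\\
\omega_c&=\Delta F-\tfrac12T\Delta S+O(\lambda^4T),
\label{eq:main}
\end{align}
where
\begin{equation}
\Theta(\omega)=\coth\frac{\beta\omega}{2}-\frac{2}{\beta\omega}
\end{equation}
is the Langevin function of $\beta\omega/2$. Here $\Gamma\sim\lambda^2T$ is the half width of the line, and $\Delta S\sim\lambda^3$ and $\Delta C\sim\lambda^4$ are the changes in entropy and specific heat caused by $V$. Equation~(\ref{eq:main}) has no adjustable parameter. Like Eq.~(\ref{eq:HK}), it is a statement of renormalized perturbation theory. We obtain it from a theorem on the exact spectrum, formulated in terms of bare couplings and with a nonperturbative error bound.

\emph{Weak local quenches.} Let $H_0=\sum_{\mu}\int d\varepsilon\,\varepsilon\,c^\dag_{\varepsilon\mu}c_{\varepsilon\mu}$ describe $N_f$ flavors of fermions in the thermodynamic limit. The impurity has finitely many states, which are degenerate under $H_0$. The photon switches on
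\begin{equation}
V=X_a:\!\psi^\dag Q_a\psi\!:\,,\qquad
\psi_\mu=\int d\varepsilon\sqrt{\rho(\varepsilon)}\,c_{\varepsilon\mu}.
\label{eq:V}
\end{equation}
Repeated indices are summed. The $Q_a$ are a basis of Hermitian flavor matrices with $\tr Q_aQ_b=\delta_{ab}$, and the $X_a$ are Hermitian impurity operators. We make two assumptions.

(i) The band is smooth and particle-hole symmetric. Precisely, $\rho(\varepsilon)=r(\varepsilon/D)\geq0$, where $r$ is even, $r(0)=1$, and $r(x)$ is analytic and $O((1+|x|^2)^{-1})$ in a strip around the real axis. Lorentzian and Gaussian bands qualify.

(ii) The degeneracy is protected. That is, $V$ is invariant under a group of joint rotations of flavors and impurity that acts irreducibly on the impurity states.

This class contains potential scattering, the Kondo model for any spin and number of channels, the fully anisotropic spin-$1/2$ Kondo model, and the Coqblin-Schrieffer model.

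Let $\langle\cdots\rangle$ be the thermal average with $H_0$, which is the normalized trace on impurity operators. Define
\begin{gather}
\dot X_c=-X_aX_b\tr\big([Q_a,Q_b]Q_c\big),\label{eq:flow}\\
\alpha_2=\langle X_aX_a\rangle,\quad
\alpha_3=\langle X_a\dot X_a\rangle,\quad
\alpha_4=\langle\dot X_a\dot X_a\rangle .\nonumber
\end{gather}
The operator $\dot X$ is the velocity $-dX/d\ln D$ of poor man's scaling~\cite{Anderson}. We set
\begin{equation}
\lambda=\sqrt{\alpha_2},\qquad u=T/D,\qquad L=\ln(D/T).
\end{equation}
By Schur's lemma $X_aX_a=\lambda^2$ as an operator. Hence $\|X_a\|\le\lambda$ and $\alpha_n=O(\lambda^n)$.

\textbf{Theorem.} \emph{Fix $r$, $N_f$ and $w>0$. There is a $c_0>0$ such that for $u\le c_0$ and $0<\lambda L\le c_0$ the exact spectrum obeys
\begin{equation}
\ln\frac{A(\omega_c+\omega)}{A(\omega_c-\omega)}
=\beta\omega-\pi^2\frac{\alpha_4}{\alpha_2}\,\Theta(\omega)+O(R)
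\label{eq:thm1}
\end{equation}
uniformly for $|\omega|\le wT$. The error is $R=\lambda^3L^3+\lambda u+\lambda^2u^{1/7}$, and the center lies at
\begin{equation}
\omega_c=\Delta F+\frac{\pi^2}{3}\alpha_3T+O(\lambda^4L^2+\lambda^3uL)\,T .
\label{eq:thm2}
\end{equation}
The implied constants depend only on $r$, $N_f$ and $w$.}

In particular $R\ll\lambda^2$ for $u\ll\lambda\ll L^{-3}$. Equation~(\ref{eq:crooks}) gives $E(\omega)\propto e^{-\beta\omega}A(\omega)$ exactly, so Eq.~(\ref{eq:thm1}) holds for emission with the term $\beta\omega$ replaced by $-\beta\omega$. The proof follows, with the estimates collected in the supplementary information. Throughout the proof we choose units with $\beta=\pi$ and write $C$ for constants.

\emph{Cumulants beyond second order.} Normalize $A$ to unit weight. For $0\le\re\tau\le\beta$ let
\begin{equation}
Z(\tau)=\langle e^{\tau H_0}e^{-\tau H}\rangle=\int d\omega\,A(\omega)e^{-\omega\tau}.
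\end{equation}
Its logarithm has the cumulant expansion
\begin{equation}
K(\tau)=\sum_{n\ge2}(-1)^n\!\!\int\limits_{0<\tau_1<\dots<\tau_n<\tau}\!\!
\langle V(\tau_n)\cdots V(\tau_1)\rangle^c ,
\label{eq:K}
\end{equation}
where $V(\tau)=e^{\tau H_0}Ve^{-\tau H_0}$. For complex $\tau$ the points are ordered along a path with nondecreasing real part. We have $K(\beta)=-\beta\Delta F$.

The shape of the line is determined by
\begin{equation}
\kappa(t)=K''(\pi/2+it)=\kappa(-t)^* .
\end{equation}
A relation of the form (\ref{eq:HK}), with any center, would make $\kappa$ real. The term $\kappa_n$ of order $n$ is the $n$th term of Eq.~(\ref{eq:K}) with $\tau_1=0$ and $\tau_n=\tau=\pi/2+it$ held fixed. In the supplementary information we prove
\begin{equation}
|\kappa_n(t)|\le(C\lambda)^nL^{n-2}e^{-|t|/4}
\label{eq:allorders}
\end{equation}
for all $n$ and $t$, and we show that the series converges to the exact function for $\lambda L\le c_0$.

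Because of (i), particles and holes have the same propagator
\begin{equation}
g(\tau)=\int d\varepsilon\,\rho(\varepsilon)\bar f(\varepsilon)e^{-\varepsilon\tau},\quad
\bar f(\varepsilon)=\frac1{1+e^{-\pi\varepsilon}}.
\end{equation}
It satisfies $g(\tau)=g(\pi-\tau)$, so it is real for $\re\tau=\pi/2$. For $D\to\infty$ it tends to $g_0(\tau)=1/\sin\tau$. With $g_{ij}=g(\tau_j-\tau_i)$, Wick's theorem gives
\begin{align}
\langle VV\rangle^c&=\alpha_2\,g_{12}^2,\qquad
\langle VVV\rangle^c=-\alpha_3\,g_{12}g_{23}g_{13},\nonumber\\
\langle VVVV\rangle^c&=p\,g_{12}g_{23}g_{34}g_{14}+v\,g_{13}^2g_{24}^2\nonumber\\
&\quad-q\,g_{13}g_{24}\,(g_{12}g_{34}+g_{23}g_{14}),
\label{eq:wick}
\end{align}
with the real coefficients
\begin{align*}
p&=\langle X_aX_bX_cX_d\rangle\tr(Q_aQ_bQ_cQ_d+Q_bQ_aQ_dQ_c),\\
q&=\langle X_aX_bX_cX_d\rangle\tr(Q_aQ_bQ_dQ_c+Q_bQ_aQ_cQ_d),\\
v&=\langle X_aX_bX_aX_b\rangle-\alpha_2^2 .
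\end{align*}
The two crossed loops share the coefficient $q$ by cyclicity of the impurity trace. The terms $g_{12}^2g_{34}^2$ and $g_{14}^2g_{23}^2$ cancel in the cumulant because $X_aX_a$ is a number. Completeness of the $Q_a$ implies
\begin{equation}
p-q=\langle X_aX_bX_cX_d\rangle\tr\big([Q_a,Q_b][Q_c,Q_d]\big)=\alpha_4 .
\end{equation}

Writing $(g*g)(\tau)=\int_0^\tau ds\,g(s)g(\tau-s)$, we obtain
\begin{align}
\kappa_2&=\alpha_2\,g^2,\qquad \kappa_3=\alpha_3\,g\,(g*g),\nonumber\\
\kappa_4&=\alpha_4\,g\,(g*g*g)+q\,\Phi+v\,\Psi ,
\label{eq:kappas}
\end{align}
where, integrating over $0<\tau_2<\tau_3<\tau$,
\begin{align}
\Phi&=\iint\big[g_{12}g_{23}g_{34}g_{14}-g_{13}g_{24}(g_{12}g_{34}+g_{23}g_{14})\big],\nonumber\\
\Psi&=\iint g_{13}^2g_{24}^2 .
\label{eq:PhiPsi}
\end{align}
For a wide band only the triple convolution keeps an imaginary part. Precisely, we show in the supplementary information that at $\tau=\pi/2+it$
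\begin{gather}
\im(g*g)=O(u),\nonumber\\
\im(g*g*g)=\frac{\pi t}{\cosh t}+O(uL),\label{eq:conv}\\
\im\Phi,\ \im\Psi=O(u^{1/7}e^{-|t|/4}).\label{eq:crossed}
\end{gather}
This is the origin of universality. Using Eq.~(\ref{eq:allorders}) for the higher orders, we arrive at
\begin{align}
\re\kappa(t)&=\frac{\alpha_2}{\cosh^2t}+O(\lambda^3L+\lambda^2u)\,e^{-|t|/4},\nonumber\\
\im\kappa(t)&=\frac{\pi\alpha_4t}{\cosh^2t}+O(\lambda^2R)\,e^{-|t|/4}.
\label{eq:kappa}
\end{align}

\emph{Corrected Crooks relation in a single spectrum.} The spectrum cannot be expanded uniformly in $\lambda$, because its peak narrows as $\lambda\to0$. We therefore divide out the peak first. Define
\begin{equation}
\Gamma=\int_0^\infty\! dt\,\re\kappa,\qquad
\omega_c=-K'(\tfrac\pi2)+\int_0^\infty\! dt\,\im\kappa .
\label{eq:center}
\end{equation}
By Eq.~(\ref{eq:kappa}), $\Gamma=\pi\alpha_2T\,[1+O(\lambda L+u)]>0$. The function
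\begin{equation}
\varphi(t)=e^{i\omega_ct}\frac{Z(\pi/2+it)}{Z(\pi/2)}=\int d\omega\,\tilde A(\omega)e^{-i\omega t}
\end{equation}
is the characteristic function of the probability distribution $\tilde A(\omega)\propto e^{-\beta\omega/2}A(\omega_c+\omega)$, so $|\varphi|\le1$. By Eq.~(\ref{eq:center}) it obeys
\begin{equation}
\varphi'=-y\varphi,\qquad y(t)=\Gamma-\int_t^\infty dt'\kappa(t'),
\end{equation}
with $y(-t)=-y(t)^*$. Thus $\varphi$ decays as $e^{-\Gamma|t|}$, and $\tilde A$ is continuous. The Fourier transform of $b(\omega)=(\omega^2+\Gamma^2)\tilde A(\omega)$ is
\begin{equation}
B=\Gamma^2\varphi-\varphi''=(\kappa+\Gamma^2-y^2)\,\varphi .
\label{eq:B}
\end{equation}
Unlike $\varphi$, it decays on the thermal time scale.

Put $\xi=\lambda^2+R$. Equation~(\ref{eq:kappa}) gives
\begin{align*}
|\Gamma^2-y^2|&\le C\lambda^4e^{-|t|/4},&|\varphi-1|&\le C\lambda^2|t|,\\
|\im y|&\le C\lambda^2\xi e^{-|t|/4},&|\im\varphi|&\le C\lambda^2\xi .
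\end{align*}
Therefore $B-\kappa=O(\lambda^4e^{-|t|/5})$ and $\im(B-\kappa)=O(\lambda^4\xi e^{-|t|/5})$. Both are within the errors of Eq.~(\ref{eq:kappa}) after integration over $t$.

The functions $1/\cosh^2t$ and $it/\cosh^2t$ are the Fourier transforms of $h(\omega)=\omega/[2\sinh(\pi\omega/2)]$ and $h'(\omega)$. The even and odd parts of $b$ are thus, uniformly in $\omega$,
\begin{align}
b_{\rm even}&=\alpha_2h+O(\lambda^3L+\lambda^2u),\nonumber\\
b_{\rm odd}&=\pi\alpha_4h'+O(\lambda^2R).
\label{eq:b}
\end{align}
The factor $\omega^2+\Gamma^2$ cancels in the ratio,
\begin{equation}
\frac{A(\omega_c+\omega)}{A(\omega_c-\omega)}=e^{\beta\omega}\frac{b(\omega)}{b(-\omega)} .
\end{equation}
On $|\omega|\le wT$ the function $h$ is bounded away from zero, and $h'/h=-\pi\Theta/2$. Expanding the logarithm proves Eq.~(\ref{eq:thm1}).

\emph{Position of the line.} In $K(\beta)$ the integral (\ref{eq:K}) runs over all configurations of points on the thermal circle, and its integrand is invariant under rotations of the circle. A configuration that fits into a semicircle has a unique first point. Integrating over the position of this point shows that such configurations contribute exactly $\beta\int_0^{\beta/2}K''=\beta K'(\beta/2)$. Hence
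\begin{equation}
\omega_c-\Delta F=\beta^{-1}K_\circ+\int_0^\infty dt\,\im\kappa ,
\label{eq:shift}
\end{equation}
where $K_\circ$ collects the configurations that fit into no semicircle.

There are none in second order. In third order the three gaps $s_1+s_2+s_3=\pi$ are all smaller than $\pi/2$, and the contribution to Eq.~(\ref{eq:shift}) is $(\alpha_3/3)\iint g(s_1)g(s_2)g(s_3)$. The section of this domain at fixed $s_i$ has length $s_i$. By Eq.~(\ref{eq:gbounds}) below, replacing $g$ by $g_0$ therefore changes the integral by $O(uL)$. What remains is
\begin{equation}
\iint\frac{ds_1\,ds_2}{\sin s_1\sin s_2\sin s_3}
=-2\int_0^{\pi/2}\!\!ds\,\frac{\ln\cos s}{\sin^2s}=\pi .
\end{equation}
The term of order $n$ in $K_\circ$ is at most $(C\lambda)^nL^{n-2}$, by the same proof as for Eq.~(\ref{eq:allorders}). The last term of Eq.~(\ref{eq:shift}) is $O(\lambda^4+\lambda^2R)$. This gives Eq.~(\ref{eq:thm2}) and completes the proof.

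\emph{Thermodynamic form.} The passage from the theorem to Eq.~(\ref{eq:main}) uses the standard order-by-order renormalizability of these models~\cite{Abrikosov,Hewson}, which we do not rederive. A change of the cutoff, compensated by a change of the couplings, multiplies $Z(\tau)$ at $0<\re\tau<\beta$ by ${\rm const}\times e^{-E\tau}$ and shifts $\Delta F$ by $E$. It leaves $\kappa$ and $\omega_c-\Delta F$ invariant. For $D\to\infty$, the powers of $L$ in Eqs.~(\ref{eq:thm1}) and (\ref{eq:thm2}) are therefore absorbed by evaluating $X$ at the scale $T$.

The second-order free energy is independent of $T$ for a wide band. By Eq.~(\ref{eq:wick}), the third-order free energy is $\alpha_3$ times an integral that does not depend on the impurity. The known result $\Delta S=-\pi^2j^3/4$ for the spin-$1/2$ Kondo model~\cite{Kondo,Hewson}, where $\alpha_3=3j^3/8$, thus fixes $\Delta S$ for the whole class. Moreover, Eq.~(\ref{eq:flow}) and cyclicity of the traces give $-T\,d\alpha_3/dT=3\alpha_4$. To leading order,
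\begin{equation}
\Gamma=\pi\alpha_2T,\quad \Delta S=-\tfrac23\pi^2\alpha_3,\quad \Delta C=2\pi^2\alpha_4 .
\end{equation}
Inserting these into the theorem yields Eq.~(\ref{eq:main}).

\emph{The X-ray edge problem.} For a core-hole potential the $X_a$ are numbers. Then $\dot X=0$, and both corrections vanish. This provides a check. The wide-band solution~\cite{ND} has $K''\propto1/\sin^2(\pi T\tau)$, so that $\kappa$ is real. In our calculation $\kappa_4=q\Phi$, and the imaginary parts of the three loops in $\Phi$ indeed cancel. The corrections to Eq.~(\ref{eq:HK}) thus require impurity operators that do not commute.

\emph{The Kondo exciton.} Take a spin $1/2$ coupled to $k$ channels by $V=\frac14\sum_{a=0}^3j_a\sigma_a:\!\psi^\dag\sigma_a\psi\!:$, where $\sigma_0=1$ accounts for potential scattering. Rotations by $\pi$ about the three axes ensure (ii). With $Q_a=\sigma_a/\sqrt{2k}$ one finds
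\begin{gather}
\alpha_2=\frac k8\sum_{a=0}^3j_a^2,\qquad \alpha_3=\frac{3k}8j_1j_2j_3,\nonumber\\
\alpha_4=\frac k8\big(j_1^2j_2^2+j_2^2j_3^2+j_3^2j_1^2\big).
\end{gather}
Potential scattering broadens the line and reduces its asymmetry, but it does not affect the leading shift.

For isotropic exchange $j\vec S\cdot\psi^\dag\vec\sigma\psi/2$ with a spin of any length $s$, we have $\dot X=jX$ and $\alpha_n=ks(s+1)j^n/2$. Up to the errors stated in the theorem,
\begin{align}
\ln\frac{A(\omega_c+\omega)}{A(\omega_c-\omega)}&=\beta\omega-\pi^2j^2\,\Theta(\omega),\nonumber\\
\omega_c&=\Delta F+\frac{\pi^2}6ks(s+1)j^3T .
\label{eq:kondo}
\end{align}
The asymmetry depends on neither $s$ nor $k$. In renormalized form $j\simeq1/\ln(T/T_K)$ for $T\gg T_K$, where $T_K$ is the Kondo temperature.

We can now state how accurate Eq.~(\ref{eq:HK}) is for this model in the regime $u\ll\lambda\ll L^{-3}$. For a center $\omega_0=\omega_c-\delta$ with $|\delta|\le T$,
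\begin{multline}
\ln\frac{A(\omega_0+\omega)}{A(\omega_0-\omega)}-\beta\omega\\
=\ln\frac{b(\omega-\delta)}{b(-\omega-\delta)}
+\ln\frac{(\omega+\delta)^2+\Gamma^2}{(\omega-\delta)^2+\Gamma^2}.
\label{eq:anycenter}
\end{multline}
Here $b'/b=O(\beta)$ by Eqs.~(\ref{eq:B}) and (\ref{eq:b}). For $\omega_0=\Delta F$ and $\omega=\Gamma$, the right side is $2\delta/\Gamma\simeq2\pi j/3$. On the flanks of the peak, Eq.~(\ref{eq:HK}) is therefore violated in \emph{first} order of $j$. Moving the center to $\omega_c$ reduces the violation to second order.

No other center does better. If Eq.~(\ref{eq:anycenter}) is to tend to zero at $\omega=\delta$, we need $\delta=o(\Gamma)$. Such a shift changes its value at $\omega=T$ only by $o(j^2)$, and cannot cancel the term $\pi^2j^2\Theta(T)$.

Both effects should be visible. At $T=100\,T_K$, the highest temperature considered in Ref.~\cite{HK}, the leading-order amplitudes $2\pi j/3$ and $\pi^2j^2$ both lie between $0.4$ and $0.5$. Higher orders will modify these numbers.

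\emph{Conclusions.} The Crooks relation within a single spectrum is the first term of a universal law. The third cumulant displaces its center by half the entropic part of the free energy, and the fourth adds a Langevin function weighted by the impurity specific heat. Since $\omega_c$ and $\Gamma$ can be read off the line, one absorption or emission spectrum at a single temperature determines $\Delta C$ to leading order. Our error bounds apply to the exact spectrum for small $\lambda\ln(D/T)$. They do not cover the crossover at $T\sim T_K$.

\appendix*

\section{Supplementary information: Estimates for the cumulant expansion}

We prove Eqs.~(\ref{eq:allorders}), (\ref{eq:conv}) and (\ref{eq:crossed}), as well as the bound on $K_\circ$. As before $\beta=\pi$, so that $1/D=\pi u$.

\subsection{The propagator}

For $0\le\re\sigma\le3\pi/4$ and $\sigma\neq0$,
\begin{equation}
|g(\sigma)|\le\frac{Ce^{-|\im\sigma|/2}}{|\sigma|+u},\quad
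|g-g_0|\le\frac{Cu\,e^{-|\im\sigma|/2}}{|\sigma|(|\sigma|+u)} .
\label{eq:gbounds}
\end{equation}
To see this, shift the energy contour to $\im\varepsilon=-\frac12\operatorname{sgn}\im\sigma$. No pole is crossed, and the shift produces the exponential factor. Integrability of $\rho$ then bounds $g$ by $C/u$ times this factor.

Next integrate $g-g_0=\int d\varepsilon\,(\rho-1)\bar fe^{-\varepsilon\sigma}$ twice by parts, for $\re\sigma>0$. By (i), the integral of $|[(\rho-1)\bar f]''|\max(1,e^{-3\pi\re\varepsilon/4})$ is $O(u)$. This bounds $g-g_0$ by $Cu/|\sigma|^2$ times the exponential, and continuity extends the bound to $\re\sigma=0$. Combining both bounds with $|g_0|\le Ce^{-|\im\sigma|/2}/|\sigma|$ gives Eq.~(\ref{eq:gbounds}).

\subsection{Bound on all orders}

\emph{Loops.} Wick's theorem groups the vertices of the Dyson series for $Z$ into fermion loops. By normal ordering each loop has $m\ge2$ vertices. It carries the measure $d\tau_1\cdots d\tau_m/m$ and $m$ lines $\pm g$. For a family $I$ of loops, let $M(I)$ be the remaining factor. It is the product of the flavor traces and the impurity average of the path-ordered $X_a$, summed over all indices. If $I$ has $n$ vertices, then $|M(I)|\le(N_f^2\lambda)^n$. As power series in the coupling,
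\begin{equation}
Z=\sum_{N\ge0}\frac1{N!}\int M,\qquad K=\sum_{N\ge1}\frac1{N!}\int M^c,
\end{equation}
where the integrals run over $N$ loops and $M^c$ is the truncated function of $M$.

Two loops \emph{cross} if two vertices of one alternate along the path with two vertices of the other. This defines a graph $\mathcal H$ on $I$. We claim that $M$ factorizes over its connected components. Close the path into a circle. If a set of points crosses no loop of a component, then all loops of that component lie in the same gap of the set. Applying this twice shows that the vertex sets of different components do not cross. Hence some component occupies consecutive vertices on the path. Its product of impurity operators, summed with its flavor traces, commutes with the group in (ii). By Schur's lemma it is a number. Removing it and repeating proves the claim.

\emph{Tree bound.} The next step is the argument used for cumulants of dependent random variables in Ref.~\cite{Feray}. By factorization,
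\begin{equation*}
M(I)=\sum_{\mathcal P}\prod_{J\in\mathcal P}M(J)\prod_{\{J,J'\}}(1-\chi_{JJ'}).
\end{equation*}
Here $\mathcal P$ runs over the partitions of $I$ into connected blocks, and $\chi_{JJ'}$ is $1$ if an edge of $\mathcal H$ joins two distinct blocks $J,J'$ and $0$ otherwise. Expand the last product into graphs on the blocks. Keeping only the connected graphs gives $M^c$. By Penrose's inequality~\cite{Penrose}, their signed sum is bounded in modulus by the number of spanning trees of the graph $\chi$. Such a tree, together with one spanning tree inside each block, defines a spanning tree of $\mathcal H$ with edges of two colors, from which $\mathcal P$ can be recovered. Therefore
\begin{equation}
|M^c(I)|\le2^{N-1}(N_f^2\lambda)^n\,\#\{\text{spanning trees of }\mathcal H\}.
\label{eq:tree}
\end{equation}

\emph{Choice of path.} Let $\tau_0=\pi/4+it$ and $\ell=|\tau_0|$. Take a path of three straight segments with increments $z,\tau_0,z'$, where $z$ and $z'$ lie in the disk of radius $\pi/16$ around $\pi/8$. The combination
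\begin{equation}
K(z+\tau_0+z')-K(z+\tau_0)-K(\tau_0+z')+K(\tau_0)
\label{eq:diff}
\end{equation}
contains exactly the connected families with vertices on both outer segments. Its mixed derivative at $z=z'=\pi/8$ is $\kappa(t)$. By Cauchy's formula it suffices to bound Eq.~(\ref{eq:diff}) order by order.

Two points at arc length $x$ differ by a number $\sigma$ with $|\sigma|\ge x/2$ and $|\im\sigma|\ge x-C$. Thus
\begin{equation*}
|g(\sigma)|\le e^{-x/4}\mathcal G(x),\qquad \mathcal G(x)=\frac{Ce^{-x/4}}{x+u}.
\end{equation*}
The lines of a contributing family cover the middle segment, so their factors $e^{-x/4}$ multiply to at most $e^{-|t|/4}$.

\emph{Integration over loops.} As an integral operator on the path, $\mathcal G$ has norm at most $CL$. Suppose that at least two lines of a loop belong to a specified set, and let $\mathcal G'$ be the kernel restricted to that set. Then the loop integral is at most $m\|\mathcal G'\|_{\rm HS}^2(CL)^{m-2}$, where HS denotes the Hilbert-Schmidt norm. We use this in two ways.

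(a) A loop that crosses a given loop with $m'$ vertices has two lines passing over one of these $m'$ vertices. For lines over a fixed point, $\|\mathcal G'\|^2_{\rm HS}\le2\int_0^\infty x\,\mathcal G^2dx\le CL$. The integral over the crossing loop is thus at most $m'm(CL)^{m-1}$.

(b) A contributing family with $n$ vertices contains a loop with two lines longer than $\ell/n$. Otherwise each loop would lie in an arc of length $(m-1)\ell/n$. Since crossing loops have overlapping arcs, the family would then be shorter than $\ell$. The path has length at most $C\ell$, so the long lines have $\|\mathcal G'\|^2_{\rm HS}\le C\ell\int_{\ell/n}^\infty dx/x^2\le Cn$. The integral over this loop is at most $Cnm(CL)^{m-2}$.

Choose the loop in (b) as the root of the tree in Eq.~(\ref{eq:tree}), which can be done in at most $N$ ways. Integrate from the leaves to the root using (a). For loop sizes $m_1+\dots+m_N=n$, Cayley's formula gives
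\begin{equation*}
\sum_{\rm trees}\ \prod_{i\ne{\rm root}}m_{{\rm parent}(i)}=m_{\rm root}\,n^{N-2}\le n^{N-1}.
\end{equation*}
There are at most $2^n$ choices of the sizes, and $\prod_im_i\le2^n$. Finally, $\sum_N(2n)^{N-1}/(N-1)!\le e^{2n}$. The term of order $n$ in Eq.~(\ref{eq:diff}) is therefore at most $(C\lambda)^nL^{n-2}e^{-|t|/4}$, which proves Eq.~(\ref{eq:allorders}).

For $K_\circ$ take the path $[0,\pi]$ and $\ell=\pi/2$. Use $\mathcal G=C/(x+u)$, with $x$ the distance on the thermal circle. Both (a) and (b) remain valid and give the bound $(C\lambda)^nL^{n-2}$.

With an unrestricted root, the same estimate bounds the term of order $n$ in $K$ itself by $(C\lambda)^nL^{n-2}\|\mathcal G\|^2_{\rm HS}$ on either path. The series for $K$ thus converges for $\lambda L\le c_0$, with $c_0$ independent of $t$. Since $V$ is bounded, $Z$ is entire in the coupling, and the sum of the series is the exact $\ln Z$.

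\subsection{The convolutions}

For $\im z>0$ let
\begin{equation}
\Pi(z)=i\int_0^\infty dt\,g(it)e^{izt}=\int d\varepsilon\,\frac{\rho\bar f}{\varepsilon-z}.
\end{equation}
Its boundary value is $\Pi(\varepsilon+i0)=\Lambda(\varepsilon)+i\pi\rho\bar f$ with real $\Lambda$, and $|\Lambda|\le CL$ by Eq.~(\ref{eq:gbounds}). Since $\bar f-\frac12$ is odd, the odd part of $\Lambda$ is the principal value $\frac12P\!\int d\varepsilon'\rho(\varepsilon')/(\varepsilon'-\varepsilon)$. This is an odd function of $\varepsilon/D$ with bounded derivative, hence $O(u|\varepsilon|)$.

The Laplace transform turns convolutions into powers of $\Pi$, whose spectral densities are $\pi^{-1}\im\Pi(\varepsilon+i0)^m$. Continuing analytically to $\tau=\pi/2+it$ gives
\begin{align}
g*g&=\int\frac{d\varepsilon\,\rho\,e^{-i\varepsilon t}}{2\cosh(\pi\varepsilon/2)}\,2\Lambda,\nonumber\\
g*g*g&=\int\frac{d\varepsilon\,\rho\,e^{-i\varepsilon t}}{2\cosh(\pi\varepsilon/2)}
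\big(3\Lambda^2-\pi^2\rho^2\bar f^2\big).
\end{align}
Only the odd parts of the last factors contribute to the imaginary parts. Those of $\Lambda$ and $\Lambda^2$ give $O(u)$ and $O(uL)$, uniformly in $t$. The odd part of $\bar f^2$ is $\frac12\tanh(\pi\varepsilon/2)$. In this term we may set $\rho=1$ with an error $O(u)$, and obtain
\begin{equation}
\pi\int d\varepsilon\,e^{-i\varepsilon t}\frac{d}{d\varepsilon}\frac1{2\cosh(\pi\varepsilon/2)}=\frac{i\pi t}{\cosh t}.
\end{equation}
This proves Eq.~(\ref{eq:conv}).

\subsection{The crossed terms}

We integrate along the path $0\to\pi/4\to\pi/4+it\to\tau$, which is horizontal near both ends. Let $s_i=\tau_{i+1}-\tau_i$, so that $s_1+s_2+s_3=\tau$. Call a gap \emph{short} if its arc length is below $\eta=u^{1/6}$.

In each term of Eq.~(\ref{eq:PhiPsi}), every gap is covered by at least two lines. By Eq.~(\ref{eq:gbounds}), all errors below therefore carry a factor $(1+|t|)^2e^{-|t|}$, which includes the integration volume and which we suppress. Note that $g_0(\tau)=1/\cosh t$ is real.

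\emph{The function $\Phi$.} Its integrand vanishes if every $g$ is replaced by $g_0$, because of Ptolemy's identity
\begin{equation*}
\sin(s_1+s_2)\sin(s_2+s_3)=\sin s_1\sin s_3+\sin s_2\sin\tau .
\end{equation*}

Consider first the region with at most one short gap. Replace $g$ by $g_0$ on every line that covers a long gap. This costs $O(uL\eta^{-5})$. If no gap is short, nothing is left. If $s_i$ is short, Ptolemy's identity reduces the integrand to $g(s_i)/g_0(s_i)-1$ times a product of four factors $g_0$, each covering a long gap. This is at most $Cu\eta^{-4}/(|s_i|+u)$ and integrates to $O(uL\eta^{-4})$.

If two gaps are short, they lie at the ends of the path and are real. Replace each line covering the long gap by $g_0(\tau)$. The integral over the remaining lines is $O(L^2)$, so this costs $O(\eta L^2)$. Afterwards both the integrand and the measure are real. Altogether,
\begin{equation}
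\im\Phi=O(uL\eta^{-5}+\eta L^2)=O(u^{1/7}).
\end{equation}

\emph{The function $\Psi$.} Its integrand is $g(\tau_3)^2g(\tau-\tau_2)^2$. In the corner where $\tau_3$ is within $\eta$ of the starting point, replace the second factor by $g_0(\tau)^2$. This costs $O(\eta L)$ and leaves a real number. The corner where $\tau_2$ is within $\eta$ of the end point is treated in the same way.

Outside the two corners, replace $g$ by $g_0$ at a cost $O(u\eta^{-5})$. Integration over $\tau_2$ then gives
\begin{align}
&\int_\eta^{\tau-\eta}d\tau_3\,\frac{\cot(\tau-\tau_3)-\cot\tau}{\sin^2\tau_3}\nonumber\\
&\qquad+[\cot\eta-\cot\tau][\cot(\tau-\eta)-\cot\tau]\nonumber\\
&=\frac1{\sin^2\tau}\Big[2\ln\frac{\sin(\tau-\eta)}{\sin\eta}+1\Big].
\end{align}
Since $\sin(\tau-\eta)=[1+O(\eta)]\cosh t$, the imaginary part of this expression is $O(\eta)$. Hence $\im\Psi=O(u^{1/7})$. Restoring the suppressed factor completes the proof of Eq.~(\ref{eq:crossed}).

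\end{document}
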